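\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RM}{\mathbb R}
\newcommand{\CM}{\mathbb C}
\newcommand{\mV}{\mathbb V}
\newcommand{\mW}{\mathbb W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
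\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Universal positive mass theorems for a single section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzlich showed that the boundary term at infinity of any Weitzenb\"ock formula on an asymptotically flat manifold is a multiple of the mass, once it is summed over a basis of asymptotically constant sections. We remove the sum. If the curvature term is integrable, for instance if it has a sign, then each section by itself computes the mass, except for an explicit family of formulas in dimension $4$. Neither the hypothesis nor the exceptions can be dropped. The exceptional formulas compute a symmetric $3\times3$ matrix whose trace is a quarter of the mass. We prove a positive mass theorem for this matrix, with equality exactly for K\"ahler metrics.
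\end{abstract}

\maketitle

\section*{Introduction}

Witten's proof of the positive mass theorem \cite{witten} rests on a computation at infinity. When the Lichnerowicz formula is integrated against one asymptotically constant spinor, what remains on large spheres is the mass times the square norm of the limit of the spinor, up to a universal factor. Herzlich \cite{herzlich} studied the same question for an arbitrary Weitzenb\"ock formula on an arbitrary irreducible natural bundle. The boundary term is then a Hermitian form in the limit of the section, and his main theorem identifies the \emph{trace} of this form with an explicit multiple of the mass. The form itself was left undetermined, and it is suggested in \cite[\S5.2]{herzlich} that its being scalar is a peculiarity of spinors.

In this paper we compute the whole form. We shall see that it is scalar whenever the curvature term of the formula is integrable, which is the case in every application to the sign of the mass. The only exceptions occur in dimension $4$, and we list them. They lead to a matrix-valued mass, which has its own positivity and rigidity theorem. As applications, we determine which Weitzenb\"ock formulas can detect a nonzero mass, and we bound the Weyl curvature of a closed half conformally flat $4$-manifold of positive scalar curvature pointwise by the mass of its Green function.

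\section{Asymptotically flat manifolds, mass, and boundary terms at infinity}\label{sec:af}

Manifolds are smooth, connected, oriented and of dimension $n\geq3$. They are assumed to be spin when the bundle under consideration requires it. The Euclidean metric is $g_0$, and on functions $\Delta=\diver\nabla$.

\begin{defi}
A complete manifold $(M,g)$ is \emph{asymptotically flat} if its scalar curvature is integrable and the complement of a compact set has an oriented chart onto the exterior of a ball of $\RM^n$ in which
\[
|g-g_0|+r\,|\partial g|+r^2|\partial^2g|=O(r^{-\tau})\quad\text{for some }\tau>\tfrac{n-2}{2}.
\]
Here $r=|x|$. If $S_r$ is the coordinate sphere and $\nu$ its outer normal, the \emph{mass} is
\[
m(g)=\lim_{r\to\infty}\int_{S_r}(\diver_0g-d\tr_0g)(\nu).
\]
\end{defi}

The mass does not depend on the chart \cite{bartnik}. A Weitzenb\"ock formula, integrated against a section tending to a constant $\sigma_0$, produces a boundary term $\cQ(\sigma_0)$ at infinity. Theorem~3.1 of \cite{herzlich} states that the sum of these terms over an orthonormal basis of constants is $\mu\,m(g)$, with an explicit $\mu$. It was extended to metrics of low regularity by Lee and LeFloch \cite[\S6]{lee-lefloch}, again after summation. To deduce a sign for the mass from it, one must solve a first-order system, often overdetermined, for every member of a basis.

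Several other works are related to ours. Bartnik \cite{bartnik} used $1$-forms in place of spinors. Jammes \cite{jammes} used forms of middle degree on conformally flat manifolds, and the first step of Section~\ref{sec:four} is in the spirit of his argument. You \cite{you} recently studied a Weyl tensor at infinity for scalar-flat ALE $4$-manifolds, and showed that for K\"ahler metrics it is determined by the mass and the complex structure. We have not found an inequality between these two quantities in the literature.

Two of our tools come from elsewhere. The removal of the trace uses the notion of a canceling differential operator, due to Van Schaftingen \cite{vs}. The positivity theorem in dimension $4$ uses a maximum principle for convex functions of a bundle-valued solution, in the manner of Hamilton \cite{hamilton}, together with Horn's description of the diagonals of rotations \cite{horn}.

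Section~\ref{sec:setting} expresses all boundary terms through a single curvature tensor at infinity. The main results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:computation} and~\ref{sec:four}. Section~\ref{sec:appli} contains the applications.

\section{General setting}\label{sec:setting}

We identify $\Lambda^2\RM^n$ with $\mathfrak{so}(n)$ by $(u\wedge v)X=\langle u,X\rangle v-\langle v,X\rangle u$. The elements $e_i\wedge e_k$, $i<k$, are orthonormal. Let $(\mV,\rho)$ be an irreducible complex unitary representation of $\Spin(n)$ and $E$ the associated bundle. The real case follows by complexification.

The space $\RM^n\otimes\mV$ is a sum of pairwise non-isomorphic irreducible modules $\mW_1,\dots,\mW_N$, with orthogonal projections $\Pi_j$, and we put $P_j=\Pi_j\circ\nabla$. An endomorphism $F$ of $\RM^n\otimes\mV$ has blocks $F_{ik}\in\End\mV$, defined by $F(e_k\otimes v)=\sum_ie_i\otimes F_{ik}v$. The \emph{conformal weight operator} $B$ has blocks $B_{ik}=\rho(e_i\wedge e_k)$. It acts on $\mW_j$ by a real number $w_j$, the conformal weight \cite{cgh}.

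Given real numbers $a_j$, let $A=\sum a_j\Pi_j$. The operator
\[
\cR=\sum_ja_jP_j^*P_j=-\sum_{i,k}A_{ik}\nabla^2_{e_i,e_k}
\]
has order zero if and only if $A_{ik}=-A_{ki}$. We assume this from now on, and call $A$ a \emph{Weitzenb\"ock formula}. Then $e_i\wedge e_k\mapsto A_{ik}$ extends to an equivariant linear map $\eta\mapsto A(\eta)$ from $\Lambda^2\RM^n$ to the skew-Hermitian endomorphisms of $\mV$. Integration by parts on a compact domain $D$ gives
\begin{equation}\label{eq:ibp}
\int_D\Big(\langle\cR\sigma,\sigma\rangle-\sum_ja_j|P_j\sigma|^2\Big)=\int_{\partial D}b(\sigma),
\qquad b(\sigma)=-\operatorname{Re}\langle A\nabla\sigma,\nu\otimes\sigma\rangle .
\end{equation}
We shall use the constant
\[
\kappa=-\frac1{2n(n-1)\dim\mV}\sum_ja_jw_j\dim\mW_j ,
\]
so that the constant $\mu$ of \cite{herzlich} is $\kappa\dim\mV$.

Let $\cK$ be the space of algebraic curvature tensors, seen as symmetric endomorphisms of $\Lambda^2\RM^n$. The sign is such that the unit sphere has curvature $\Id$; thus $\Scal K=2\tr K$. Under $\SO(n)$,
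\[
\cK=\cS\oplus\cZ\oplus\cW ,
\]
where the summands are the scalar, tracefree Ricci and Weyl parts. One has $\cW=0$ if $n=3$ and $\cW=\cW^+\oplus\cW^-$ if $n=4$. With this proviso the summands are irreducible and pairwise non-isomorphic, so every invariant subspace is a sum of some of them.

If $R^g$ is the curvature operator of $g$, the curvature of $E$ on a pair $(X,Y)$ is $-\rho(R^g(X\wedge Y))$. Therefore
\begin{equation}\label{eq:RA}
\cR=\cR_A(R^g),\qquad\text{where}\quad\cR_A(K)=\sum_{i<k}A_{ik}\,\rho\big(K(e_i\wedge e_k)\big).
\end{equation}
The map $\cR_A$ is equivariant. Its values are Hermitian, as one sees by diagonalizing $K$, since $A(\eta)$ commutes with $\rho(\eta)$. We denote by $\cU_A$ the sum of the irreducible summands of $\cZ\oplus\cW$ on which $\cR_A$ is not zero. The map $\cR_A$ is injective on $\cU_A$.

\begin{defi}
The formula $A$ is \emph{conformal} if $a_j\big(w_j+\frac{n-2}2\big)$ does not depend on $j$.
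\end{defi}

Such coefficients appear in Branson's second-order conformally covariant operators \cite{branson}. The next lemma is a variant of computations found there and in \cite{homma}.

\begin{lemm}\label{lem:algebra}
One has $\cR_A(K)=\kappa\Scal(K)\Id$ for $K\in\cS$, and $\tr\cR_A(K)=\kappa\dim\mV\,\Scal K$ for all $K\in\cK$. Moreover, $\cR_A$ vanishes on $\cZ$ if and only if $A$ is conformal.
\end{lemm}

\begin{proof}
For a symmetric matrix $Z$, let $K_Z(u\wedge v)=Zu\wedge v+u\wedge Zv$. Then \eqref{eq:RA} gives
\[
\cR_A(K_Z)=\sum_{i,k,l}Z_{ik}A_{il}B_{kl}=-\sum_{i,k}Z_{ik}(AB)_{ik}.
\]
Taking $Z=\frac12\Id$ yields $\tr\cR_A(\Id)=-\frac12\tr(AB)=n(n-1)\kappa\dim\mV$. The first two claims follow from Schur's lemma.

Since $AB=BA$ and $A$ is equivariant,
\[
(AB)_{ik}-(AB)_{ki}=\sum_l[B_{il},A_{lk}]=A\Big(\sum_l[e_i\wedge e_l,e_l\wedge e_k]\Big)=(2-n)A_{ik}.
\]
Hence $F=A(B+\frac{n-2}2)$ satisfies $F_{ik}=F_{ki}$, and $\cR_A(K_Z)=-\sum Z_{ik}F_{ik}$. This vanishes for all tracefree $Z$ if and only if $F=\Id\otimes F_0$ for some $F_0\in\End\mV$. Such an $F_0$ is equivariant, hence scalar. So the condition is that $F$ be scalar.
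\end{proof}

Now let $(M,g)$ be asymptotically flat. Near infinity we trivialize $E$ by the orthonormal frame $g^{-1/2}e_i$. A smooth section $\sigma$ is \emph{admissible, with limit} $\sigma_0\in\mV$, if
\[
\sigma-\sigma_0=O(r^{-\beta})\quad\text{and}\quad\nabla\sigma=O(r^{-\beta-1})\quad\text{for some }\beta>\tfrac{n-2}2 .
\]

Let $h$ be a smooth symmetric tensor on $\RM^n$ equal to $g-g_0$ outside a ball. In our frame, the connection form evaluated on $\partial_j$ is $\omega_j+O(r^{-2\tau-1})$, where $\langle\omega_je_k,e_l\rangle=\frac12(\partial_kh_{jl}-\partial_lh_{jk})$. Consequently
\begin{equation}\label{eq:lin}
R^g=L(h)+O(r^{-2\tau-2}),\qquad L(h)(e_i\wedge e_j)=\partial_j\omega_i-\partial_i\omega_j ,
\end{equation}
and the error term is integrable. The linearized curvature $L(h)$ takes its values in $\cK$, and its components are
\begin{equation}\label{eq:L}
L(h)_{ijkl}=\tfrac12\big(\partial_i\partial_lh_{jk}+\partial_j\partial_kh_{il}-\partial_i\partial_kh_{jl}-\partial_j\partial_lh_{ik}\big).
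\end{equation}

\begin{defi}
In the given chart, the \emph{mass tensor} at radius $r$ is
\[
\cM(r)=\int_{|x|\leq r}L(h)\,dx\ \in\ \cK .
\]
\end{defi}

By the divergence theorem, $\cM(r)$ is an integral over $S_r$, so for large $r$ it does not depend on the extension $h$. Contracting \eqref{eq:L} twice shows that $\Scal\cM(r)\to m(g)$.

\begin{prop}\label{prop:flux}
For every Weitzenb\"ock formula and every admissible section,
\[
\int_{S_r}b(\sigma)=\big\langle\cR_A(\cM(r))\sigma_0,\sigma_0\big\rangle+o(1)\qquad(r\to\infty).
\]
\end{prop}

\begin{proof}
We may assume $\beta\leq\tau$. Write $\sigma=\sigma_0+\sigma_1$, so that $\partial\sigma_1=O(r^{-\beta-1})$. Terms which are $O(r^{-2\beta-1})$ do not contribute, because $2\beta+1>n-1$. Using the Euclidean normal and measure on the right, we get
\[
\int_{S_r}b(\sigma)=-\operatorname{Re}\sum_{i,j}\int_{S_r}\nu_i\big\langle A_{ij}\big(\rho(\omega_j)\sigma_0+\partial_j\sigma_1\big),\sigma_0\big\rangle+o(1).
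\]
As in \cite[Lemma~2.1]{herzlich}, the term in $\sigma_1$ vanishes: $A_{ij}$ is skew in $i,j$, and $\int_{S_r}(\nu_i\partial_j-\nu_j\partial_i)\sigma_1=0$. What remains is
\[
\sum_{i<j}\Big\langle A_{ij}\,\rho\Big(\int_{S_r}\nu_j\omega_i-\nu_i\omega_j\Big)\sigma_0,\sigma_0\Big\rangle ,
\]
and the inner integral is $\cM(r)(e_i\wedge e_j)$ by \eqref{eq:lin}.
\end{proof}

By Lemma~\ref{lem:algebra}, the trace of this identity is Theorem~3.1 of \cite{herzlich}, in every dimension.

\section{Main statements}\label{sec:main}

When the limit exists, we write
\[
\cQ(\sigma_0)=\lim_{r\to\infty}\int_{S_r}b(\sigma).
\]
It does not always exist, as we shall see at the end of Section~\ref{sec:computation}. The natural hypothesis is that $\cR$ be integrable. Indeed $\nabla\sigma$ is square integrable for admissible $\sigma$, so this is exactly the condition for the integral in \eqref{eq:ibp} to converge absolutely on $M$ for all of them. For spinors it is part of the definition of asymptotic flatness. In general, $\tr\cR$ is a multiple of $\Scal$, and so:

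\smallskip
\emph{If $\cR$ is nonnegative, or nonpositive, then it is integrable.}
\smallskip

We need some notation in dimension $4$. The irreducible representations are $\mV_{p,q}=S^p\Sigma_+\otimes S^q\Sigma_-$, where $\Lambda^+$ acts on the first factor and $\Lambda^-$ on the second. They give tensor bundles when $p+q$ is even. For $K\in\cK$, let $K^\pm\in\Sym(\Lambda^\pm)$ be the diagonal blocks. Both have trace $\frac14\Scal K$. In particular $R^+=W^++\frac1{12}\Scal$. If $R^+$ is integrable, then by \eqref{eq:lin} the limit
\[
\cM^+=\lim_{r\to\infty}\cM(r)^+
\]
exists. It is a symmetric $3\times3$ matrix with trace $\frac14m(g)$.

\begin{defi}
A formula is \emph{chiral} if $n=4$, if it is nonzero and conformal, and if $\mV=\mV_{p,q}$ with $\max(p,q)\geq2$ and $\min(p,q)\leq1$. We then choose the orientation so that $p\geq2$ and $q\in\{0,1\}$.
\end{defi}

The basic example is the usual formula on self-dual $2$-forms. Lemma~\ref{lem:chiral} will show that each of these bundles carries exactly one chiral formula up to scale, and that for it $\cR_A(K)$ depends only on $K^+$.

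\begin{theo}\label{theo:main}
Let $A$ be a Weitzenb\"ock formula and $(M,g)$ an asymptotically flat manifold on which $\cR$ is integrable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ is not chiral, in particular if $n\neq4$, then for every admissible section
\begin{equation}\label{eq:main}
\lim_{r\to\infty}\int_{S_r}b(\sigma)=\kappa\,m(g)\,|\sigma_0|^2 .
\end{equation}
\item If $A$ is not conformal, then $m(g)=0$.
\item If $A$ is chiral, then $R^+$ is integrable and $\cQ(\sigma_0)=\langle\cR_A(\cM^+)\sigma_0,\sigma_0\rangle$.
\end{enumerate}
\end{theo}

The next result shows that nothing can be removed from this statement.

\begin{theo}\label{theo:sharp}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $K\in\cK$ there is an asymptotically flat metric on $\RM^n$, with $\tau=n-2$, such that $\cM(r)=K$ for all large $r$.
\item Identity \eqref{eq:main} holds on all asymptotically flat manifolds, with no assumption on $\cR$, if and only if $\mV$ is a spin or half-spin representation or $\cR_A=0$.
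\item For every chiral formula there is an asymptotically flat metric on $\RM^4$ such that $\cR$ has compact support and $\cQ$ is not a multiple of $|\cdot|^2$.
\end{enumerate}
\end{theo}

Thus for a chiral formula the positivity of $\cQ$ is a stronger statement than the positivity of the mass. For $K\in\Sym(\Lambda^+)$, put
\[
\cE(K)=2\big((\tr K)\Id-K\big).
\]
The Hodge Laplacian on self-dual forms is $\nabla^*\nabla+\cE(R^+)$, and $\cE(R^+)\geq0$ is the condition of half nonnegative isotropic curvature \cite{rs}. We call $g$ \emph{K\"ahler} if it has a nonzero parallel self-dual $2$-form.

\begin{theo}\label{theo:four}
Let $C\subset\Sym(\Lambda^+)$ be a closed convex cone, invariant under $\SO(3)$, such that
\[
\{K\geq0\}\ \subset\ C\ \subset\ \{\cE(K)\geq0\}.
\]
Let $(M^4,g)$ be asymptotically flat, with $R^+\in C$ at every point. Then $\cM^+\in C$, and $\cM^+$ lies on the boundary of $C$ if and only if $g$ is K\"ahler.
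\end{theo}

There is no spin assumption here. None of these three theorems uses the classical positive mass theorem.

\section{Computation for a single section}\label{sec:computation}

\subsection*{A cancellation lemma and the case $n\neq4$}
For $\xi\neq0$, let $\cK_\xi$ be the space of those $K\in\cK$ which vanish on $\Lambda^2\xi^\perp$. If $|\xi|=1$, such a $K$ is determined by the symmetric form $s(X,Y)=\langle K(\xi\wedge X),\xi\wedge Y\rangle$ on $\xi^\perp$. Its Ricci tensor is $s+(\tr s)\,\xi\otimes\xi$. If this is a multiple of $g_0$, then $s=(\tr s)g_0$ on $\xi^\perp$, and $s=0$ because $n\geq3$. Hence
\begin{equation}\label{eq:Kxi}
\dim\cK_\xi\leq\tfrac12n(n-1),\qquad\cK_\xi\cap(\cS\oplus\cW)=0 .
\end{equation}

\begin{lemm}\label{lem:cancel}
Let $\varpi$ be the orthogonal projection of $\cK$ onto an invariant subspace. If $\varpi(R^g)$ is integrable, then $\varpi\cM(r)$ converges to an element of the invariant subspace
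\[
\cI=\bigcap_{\xi\neq0}\varpi(\cK_\xi).
\]
\end{lemm}

\begin{proof}
By \eqref{eq:lin}, the function $f=\varpi L(h)$ is integrable on $\RM^n$. So its Fourier transform $\hat f$ is continuous, and $\varpi\cM(r)\to\hat f(0)$. As $h$ is bounded, $\hat h$ is a tempered distribution, and $\hat f=-\varpi L_\xi\hat h$. Here $L_\xi$ is obtained from \eqref{eq:L} by replacing $\partial$ with $\xi$. Every term of $(L_\xi h)_{ijkl}$ contains $\xi_i$ or $\xi_j$, so $L_\xi$ takes its values in $\cK_\xi$.

Let $\Theta(\xi)$ be the orthogonal projection of $\cK$ onto $\varpi(\cK_\xi)^\perp$. It is homogeneous of degree $0$ and $\SO(n)$-equivariant, hence smooth for $\xi\neq0$. Since $\Theta(\xi)\varpi L_\xi=0$, we have $\Theta\hat f=0$ on $\RM^n\setminus\{0\}$, first as a distribution and then pointwise. Therefore $\Theta(\xi)\hat f(0)=\lim_{t\downarrow0}\Theta(t\xi)\hat f(t\xi)=0$ for each $\xi\neq0$.
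\end{proof}

We now prove Theorem~\ref{theo:main}. Let $\varpi$ be the projection onto $\cS\oplus\cU_A$. Both $\cR$ and $\Scal$ are integrable, and $\cR_A$ is injective on $\cU_A$. Hence $\varpi(R^g)$ is integrable, and $\varpi\cM(r)$ tends to some $K_\infty\in\cI$. Since $\cR_A=\cR_A\circ\varpi$, Proposition~\ref{prop:flux} gives
\begin{equation}\label{eq:Kinf}
\cQ(\sigma_0)=\langle\cR_A(K_\infty)\sigma_0,\sigma_0\rangle,\qquad\Scal K_\infty=m(g).
\end{equation}
By Lemma~\ref{lem:algebra}, identity \eqref{eq:main} follows as soon as $\cI\subset\cS$.

The space $\cI$ is a sum of irreducible summands of $\cK$, and $\dim\cI\leq\frac12n(n-1)$ by \eqref{eq:Kxi}. It cannot contain $\cZ$, which has dimension $\frac12n(n+1)-1$. If $n\geq5$, it cannot contain $\cW$, which has dimension $\frac1{12}n(n+1)(n+2)(n-3)$. This proves (i) for $n\neq4$.

Suppose that $A$ is not conformal, with $n\geq3$ arbitrary. Then $\cZ\subset\cU_A$, so $\varpi$ preserves the $\cZ$-component. An element of $\cI$ can be written $\varpi K$ with $K\in\cK_{e_1}$, and it has no $\cZ$-component. Hence $K\in\cS\oplus\cW$, and $K=0$ by \eqref{eq:Kxi}. Thus $\cI=0$. This proves (ii), and also (i) for every formula which is not conformal.

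\subsection*{The case $n=4$}
Let $A$ be conformal, so that $\cU_A\subset\cW^+\oplus\cW^-$. If $\cU_A=0$, then $\cI\subset\cS$. Suppose that $\cU_A=\cW^+\oplus\cW^-$. The reflection in $\xi^\perp$ fixes every element of $\cK_\xi$ and exchanges $\cW^+$ with $\cW^-$. So the two Weyl components of an element of $\cI$ have the same norm. Hence $\cI$ contains neither $\cW^+$ nor $\cW^-$, and again $\cI\subset\cS$.

Up to orientation, the only remaining case is $\cU_A=\cW^+$. Then $\varpi K$ and $K^+$ determine each other, and \eqref{eq:Kinf} is the formula in (iii). The following lemma therefore completes the proof of Theorem~\ref{theo:main}.

Given an orthonormal basis $(\zeta_1,\zeta_2,\zeta_3)$ of $\Lambda^+$, write $\rho(\zeta_a)=i\sqrt2\,J_a$. On $\mV_{p,q}$, each $J_a$ is Hermitian with eigenvalues $-\frac p2,-\frac p2+1,\dots,\frac p2$, and $\sum J_a^2=\frac14p(p+2)$.

\begin{lemm}\label{lem:chiral}
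One has $\cU_A=\cW^+$ if and only if $A$ is chiral with $p\geq2$. Each $\mV_{p,q}$ with $p\geq2$ and $q\leq1$ carries exactly one chiral formula up to scale. It can be normalized so that $\kappa>0$ and
\begin{equation}\label{eq:chiral}
\cR_A(K)=2\sum_{a=1}^3k_a\Big(J_a^2-\frac q4\Big)\qquad\text{whenever }K^+\zeta_a=k_a\zeta_a .
\end{equation}
For $q=0$ this normalized formula is $A=-B$. On $\mV_{2,0}=\Lambda^+\otimes\CM$ it gives $\cR_{-B}(K)=\cE(K^+)$.
\end{lemm}

\begin{proof}
By the Clebsch--Gordan rule, $\Lambda^+$ occurs once in $\End\mV_{p,q}$ if $p\geq1$, and not at all if $p=0$. The same holds for $\Lambda^-$ and $q$. Hence $A(\eta)=\alpha_\pm\rho(\eta)$ for $\eta\in\Lambda^\pm$, with $\alpha_\pm\in\RM$, and every such pair defines a formula.

By \eqref{eq:RA}, the block $K^+$ contributes $-2\alpha_+\sum k_aJ_a^2$ to $\cR_A(K)$. The three operators $J_a^2$ coincide exactly when $p\leq1$. So $\cW^+\subset\cU_A$ if and only if $\alpha_+\neq0$ and $p\geq2$, and similarly for $\cW^-$. If $(\zeta'_b)$ is an orthonormal basis of $\Lambda^-$, the off-diagonal blocks contribute
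\[
(\alpha_++\alpha_-)\sum_{a,b}\langle K\zeta_a,\zeta'_b\rangle\,\rho(\zeta_a)\rho(\zeta'_b).
\]
So $A$ is conformal if and only if $(\alpha_++\alpha_-)pq=0$.

It follows that $\cU_A=\cW^+$ exactly when $p\geq2$, $\alpha_+\neq0$, and either $q=0$, or $q=1$ and $\alpha_-=-\alpha_+$. These are the chiral formulas. Take $\alpha_+=-1$. If $q=1$, the block $K^-$ contributes $-\frac12\tr K^-=-\frac12\tr K^+$. This gives \eqref{eq:chiral}, and $\kappa=\frac1{24}(p(p+2)-3q)>0$. Finally, on $\Lambda^+$ the operator $J_a^2$ is the projection onto $\zeta_a^\perp$.
\end{proof}

\subsection*{The proof of Theorem~\ref{theo:sharp}}
(i) Let $h$ be a smooth symmetric tensor on $\RM^n\setminus\{0\}$, homogeneous of degree $2-n$, with $\Scal L(h)=0$. Cut it off inside a large ball and add it to $g_0$. The resulting metric has $\Scal=O(r^{2-2n})$, so it is asymptotically flat with $\tau=n-2$. By homogeneity, $\cM(r)$ is eventually equal to a constant $\Phi(h)$, which can be computed as a flux through $S_1$.

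The tensors $\Phi(h)$ form an invariant subspace of $\cK$. It is enough to show that this subspace is not orthogonal to any irreducible summand. We use the identity
\begin{equation}\label{eq:hom}
\int_{S_1}\diver X=(d+n-1)\int_{S_1}\langle X,x\rangle
\end{equation}
for vector fields $X$ which are homogeneous of degree $d$.

For $\cS$, take $h=r^{2-n}g_0$. Then
\begin{equation}\label{eq:fluxS}
\Scal\Phi(r^{2-n}g_0)=(n-1)(n-2)\vol(S_1).
\end{equation}

For $\cZ$, let $Z\neq0$ be symmetric and tracefree, and let $\phi=r^{-n}Z(x,x)$. One finds
\[
\Scal L(r^{2-n}Z)=n(n-2)r^{-2}\phi,\qquad\Scal L(\phi g_0)=2n(n-1)r^{-2}\phi .
\]
So we may take $h=r^{2-n}Z-\frac{n-2}{2(n-1)}\phi g_0$. By \eqref{eq:L},
\[
\langle Z,\Ric L(h)\rangle=\sum Z_{jl}\,\partial_j\partial_ih_{il}-\tfrac12\Delta\langle Z,h\rangle-\tfrac12\sum Z_{jl}\,\partial_j\partial_l\tr h .
\]
For $r^{2-n}Z$, the flux of this expression is $(n-2)(\frac12-\frac1n)|Z|^2\vol(S_1)>0$. For $\phi g_0$, it is $-\frac{n-2}2\int_{S_1}\diver(\phi Zx)=-(n-2)\int_{S_1}\phi^2<0$, by \eqref{eq:hom}. Hence $\langle Z,\Ric\Phi(h)\rangle>0$.

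For $0\neq W\in\cW$, take $(h_W)_{jl}=r^{-n}\sum W_{ijkl}x_ix_k$. This tensor is tracefree and divergence free, so $\Scal L(h_W)=0$. It is not zero, since the sectional curvatures determine $W$. We have
\[
\sum W_{ijkl}L(h)_{ijkl}=-2\sum W_{ijkl}\,\partial_i\partial_kh_{jl}.
\]
Applying \eqref{eq:hom} to $X_k=\sum W_{ijkl}\,x_i(h_W)_{jl}$ gives
\begin{equation}\label{eq:fluxW}
\sum W_{ijkl}\Phi(h_W)_{ijkl}=-2\int_{S_1}\diver X=-4\int_{S_1}|h_W|^2\neq0 .
\end{equation}

(ii) By (i) and Proposition~\ref{prop:flux}, identity \eqref{eq:main} holds for all metrics if and only if $\cU_A=0$, that is, if $\cR_A(K)=\kappa\Scal(K)\Id$ for all $K$. This is true on spinors, where the only formula up to scale is that of Lichnerowicz. If $\kappa=0$, it means that $\cR_A=0$.

Suppose it holds with $\kappa\neq0$. The orthogonal projection onto a decomposable unit $2$-vector $\eta$ belongs to $\cK$, so $A(\eta)\rho(\eta)=2\kappa$. Every element of $\mathfrak{so}(3)=\Lambda^2\RM^3$ is decomposable. Thus every irreducible $\mathfrak{so}(3)$-submodule $\mV'\subset\mV$ is preserved by $A(\eta)=2\kappa\rho(\eta)^{-1}$ for all unit $\eta\in\mathfrak{so}(3)$. The adjoint representation occurs at most once in $\End\mV'$, so $A$ is proportional to $\rho$ there. Then $\rho(e_1\wedge e_2)^2$ is a nonzero scalar on $\mV'$, which forces $\dim\mV'=2$. So the eigenvalues of $\rho(e_1\wedge e_2)$ on $\mV$ are $\pm\frac i2$, and the dominant weight is $(\frac12,\dots,\frac12,\pm\frac12)$.

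(iii) The Burns metric \cite{lebrun} is the scalar-flat K\"ahler metric on the blow-up of $\CM^2$ with potential $|z|^2+\log|z|^2$. It has $R^+=0$. On $\CM^2\setminus\{0\}$, the tensor $g-g_0$ is $r^{-2}$ times the orthogonal projection onto $(\CM z)^\perp$, whence $m(g)=4\pi^2$. Its K\"ahler form is parallel and admissible, with a limit $v\neq0$. Proposition~\ref{prop:flux}, applied to $A=-B$ on $\Lambda^+$, gives $\langle\cE(\cM^+)v,v\rangle=0$. As $\tr\cM^+=\pi^2$, the matrix $\cM^+$ is not scalar.

Take any metric on $\RM^4$ which agrees with this one outside a compact set. For a chiral formula, $\cR$ has compact support. The tracefree part of $\cR_A(\cM^+)$ is not zero, because $\cR_A$ is injective on $\cW^+$.\qed

\medskip

Replace $r^{-n}$ by $r^{-\tau-2}$ in $h_W$, with $\frac{n-2}2<\tau<n-2$. The computation \eqref{eq:fluxW} then shows that $\langle W,\cM(r)\rangle$ is a nonzero multiple of $r^{n-2-\tau}$. If $W\in\cU_A$, the boundary term of some section therefore diverges. So the convergence asserted in \cite[Lemma~2.1]{herzlich} requires either a summation over a basis or a further hypothesis such as ours.

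\section{Positivity in dimension $4$}\label{sec:four}

This section proves Theorem~\ref{theo:four}. The endomorphism $\cE(R^+)$ is nonnegative and has trace $\Scal$. So $R^+$ is integrable and $\cM^+$ is defined. We fix $\beta$ with $1<\beta<\min(\tau,2)$.

\subsection*{Harmonic self-dual forms}

\begin{lemm}\label{lem:T}
There is a smooth family of linear maps $T(x):\Lambda^+\RM^4\to\Lambda^+_xM$ such that each $Tv$ is harmonic and admissible with limit $v$. It satisfies
\begin{equation}\label{eq:energy}
\langle\cE(\cM^+)v,v\rangle=\int_M|\nabla Tv|^2+\langle\cE(R^+)Tv,Tv\rangle .
\end{equation}
Moreover, with $|T|=(T^*T)^{1/2}$ and the Euclidean measure on $S_r$,
\begin{equation}\label{eq:mean}
\cE(\cM^+)=\lim_{r\to\infty}\frac2r\int_{S_r}\big(\Id-|T|\big).
\end{equation}
\end{lemm}

\begin{proof}
Extend the constant section $v$ to a smooth section $\bar v$ on $M$. Then $F=(\nabla^*\nabla+\cE(R^+))\bar v$ is $O(r^{-\tau-2})$. For $s>4$, the Laplacian on functions is an isomorphism between the weighted spaces $W^{2,s}_{-\beta}$ and $L^s_{-\beta-2}$ \cite[Proposition~2.2]{bartnik}. So there is a smooth positive function $u=O(r^{-\beta})$ with $-\Delta u\geq|F|$.

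Solve $(\nabla^*\nabla+\cE(R^+))\psi=-F$, with zero boundary values, on the domains bounded by the spheres $S_r$. Kato's inequality gives $\Delta|\psi|\geq-|F|$ weakly, so $|\psi|\leq u$. A subsequence converges to a solution on $M$ which is $O(r^{-\beta})$. Interior $W^{2,s}$ estimates on rescaled annuli give $\nabla\psi=O(r^{-\beta-1})$. We set $\sigma=Tv=\bar v+\psi$. By the maximum principle, $\sigma$ is the only harmonic self-dual form tending to $v$, so it is linear in $v$.

We claim that $\eta=\delta\sigma$ vanishes. It is a harmonic $L^2$ form on a complete manifold, hence it is closed. Since the end is simply connected and $\eta=O(r^{-\beta-1})$, we can write $\eta=df$ near infinity with $f=O(r^{-\beta})$. Let $\chi_r$ vanish inside $S_r$ and equal $1$ outside $S_{2r}$, with $|d\chi_r|=O(1/r)$. The forms $\eta_r=\eta-d(\chi_rf)$ are closed and compactly supported, and $\|\eta-\eta_r\|^2_{L^2}=O(r^{2-2\beta})$ tends to $0$. Since $\int\langle\eta,\eta_r\rangle=\int\langle\sigma,d\eta_r\rangle=0$, the claim follows.

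The space $\RM^4\otimes\Lambda^+$ has two summands. One is $\RM^4$, and its operator is a multiple of $\delta$. The other has conformal weight $1$. Thus $B\nabla\sigma=\nabla\sigma$, and for $A=-B$ we get $b(\sigma)=\frac12\partial_\nu|\sigma|^2$. By Proposition~\ref{prop:flux} and Lemma~\ref{lem:chiral},
\begin{equation}\label{eq:normal}
\langle\cE(\cM^+)v,v\rangle=\lim_{r\to\infty}\frac12\int_{S_r}\partial_\nu|Tv|^2 .
\end{equation}
Integrating $\frac12\Delta|Tv|^2=|\nabla Tv|^2+\langle\cE(R^+)Tv,Tv\rangle$ gives \eqref{eq:energy}.

In \eqref{eq:normal} we may use the Euclidean normal and measure, since $\tau+\beta>2$. Let $G(r)$ be the mean of $T^*T$ over $S_r$, whose volume is $2\pi^2r^3$. Then $\pi^2r^3G'(r)\to\cE(\cM^+)$ and $G(r)\to\Id$. Hence $2\pi^2r^2(\Id-G(r))\to\cE(\cM^+)$. Finally, $\Id-|T|=\frac12(\Id-T^*T)+O(r^{-2\beta})$ and $\beta>1$. This gives \eqref{eq:mean}.
\end{proof}

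Identity \eqref{eq:energy} proves the theorem for the largest cone. For the others we shall establish pointwise inequalities between the singular values of $T$, and insert them in \eqref{eq:mean}.

\subsection*{A maximum principle for the singular values}
At each point there are direct orthonormal bases $(v_i)$ of $\Lambda^+\RM^4$ and $(u_i)$ of $\Lambda^+_xM$ such that
\begin{equation}\label{eq:svd}
Tv_i=t_iu_i,\qquad t_1\geq t_2\geq|t_3| .
\end{equation}
For a triple $l$ with $l_1\geq l_2\geq|l_3|$, put $f_l=\sum l_it_i$. Then \cite{mt}
\begin{equation}\label{eq:max}
f_l=\max\ \sum_il_i\langle Tv'_i,u'_i\rangle ,
\end{equation}
where the maximum is over all pairs of direct orthonormal bases.

Let us recall why. The triple $l$ is a nonnegative combination of $(1,0,0)$, $(1,1,1)$ and $(1,1,-1)$, and it is enough to bound the sum by $f_l$ for these three. For the first, $t_1$ is the norm of $T$. For $(1,1,\pm1)$, the sum is $\tr(U^*T)$, where $U$ is an isometry of determinant $\pm1$. In the bases \eqref{eq:svd}, the rotation $\pm U$ is given by a unit quaternion $(c_0,c_1,c_2,c_3)$, and
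\begin{equation}\label{eq:quat}
\begin{split}
\pm\tr(U^*T)={}&c_0^2(t_1+t_2+t_3)+c_1^2(t_1-t_2-t_3)\\
&+c_2^2(t_2-t_1-t_3)+c_3^2(t_3-t_1-t_2).
\end{split}
\end{equation}
So the largest value of $\tr(U^*T)$ is $t_1+t_2\pm t_3$, as required.

Fix a point $x_0$ and bases \eqref{eq:svd} at $x_0$. Extend the $u_i$ by parallel transport along radial geodesics, so that $\nabla u_i$ and $\nabla^*\nabla u_i$ vanish at $x_0$. By \eqref{eq:max}, the smooth function $\varphi_l=\sum l_i\langle Tv_i,u_i\rangle$ satisfies $\varphi_l\leq f_l$ near $x_0$, with equality at $x_0$. As the $Tv_i$ are harmonic,
\begin{equation}\label{eq:barrier}
\Delta\varphi_l(x_0)=\sum_il_it_i\epsilon_i,\qquad\text{where }\epsilon_i=\langle\cE(R^+)u_i,u_i\rangle\geq0 .
\end{equation}

The map $\cE$ is an equivariant linear isomorphism, so $\cE(C)$ is a closed invariant convex cone. Let $\ell\neq0$ belong to its dual cone. We shall prove that
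\begin{equation}\label{eq:goal}
\tr\big(\ell\,\cE(\cM^+)\big)\geq0,\quad\text{with equality only if $g$ is K\"ahler.}
\end{equation}
By convex duality, this shows that $\cM^+\in C$, and that $g$ is K\"ahler if $\cM^+\in\partial C$.

Let $\ell_1\geq\ell_2\geq\ell_3$ be the eigenvalues of $\ell$. If $\ell_3\geq0$, then \eqref{eq:goal} follows from \eqref{eq:energy}. So assume that $\ell_3<0$. For every unit vector $v$, the cone $\cE(C)$ contains $\cE(v\otimes v)=2(\Id-v\otimes v)$. Hence $\ell_2+\ell_3\geq0$, and $f_\ell=\sum\ell_it_i$ is one of the functions above. Since $R^+\in C$ and $C$ is invariant, $\sum\ell_i\epsilon_i\geq0$. Therefore
\begin{equation}\label{eq:key}
\sum_i\ell_it_i\epsilon_i=t_2\sum_i\ell_i\epsilon_i+\ell_1(t_1-t_2)\epsilon_1+|\ell_3|(t_2-t_3)\epsilon_3\ \geq\ 0 .
\end{equation}
Thus the continuous function $f_\ell$ is subharmonic in the barrier sense, and Calabi's strong maximum principle \cite{calabi} applies to it. It tends to $\tr\ell$ at infinity, so $f_\ell\leq\tr\ell$.

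Near infinity $T=U|T|$, with $U$ a direct isometry. In \eqref{eq:max}, take for $(v'_i)$ a direct eigenbasis of $\ell$, and take $u'_i=Uv'_i$. This gives $f_\ell\geq\tr(\ell\,|T|)$. Hence, near infinity,
\begin{equation}\label{eq:sandwich}
0\ \leq\ \tr\ell-f_\ell\ \leq\ \tr\big(\ell\,(\Id-|T|)\big).
\end{equation}
Together with \eqref{eq:mean}, this proves the inequality in \eqref{eq:goal}.

\subsection*{The case of equality}
Suppose that equality holds in \eqref{eq:goal}, still with $\ell_3<0$. By \eqref{eq:mean} and \eqref{eq:sandwich}, the mean over $S_r$ of the nonnegative superharmonic function $\tr\ell-f_\ell$ is $o(r^{-2})$. If this function were not identically zero, it would be positive. Since $\tau>1$, the function $r^{-2}+r^{-3}$ is subharmonic near infinity. Comparison would then give $\tr\ell-f_\ell\geq c\,r^{-2}$ with $c>0$, a contradiction. Hence $f_\ell\equiv\tr\ell$.

For a unit vector $v$, the function $|Tv|^2$ is subharmonic and tends to $1$, so $t_1\leq1$. If $t_1=1$ at some point, then one of these functions is constant. The corresponding form $Tv$ is parallel, and $g$ is K\"ahler.

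Otherwise $t_1<1$ everywhere. Then $t_2>t_3$ everywhere, for $t_2=t_3$ would give $f_\ell=\ell_1t_1+(\ell_2+\ell_3)t_2<\tr\ell$. So the lowest eigenvalue of the quadratic form on the right of \eqref{eq:quat} is simple. It follows that the isometry $U$ of determinant $-1$ which maximizes $\tr(U^*T)$ is unique and depends smoothly on the point.

We have $T=US$, where $S$ is symmetric with eigenvalues $(s_1,s_2,s_3)=(t_1,t_2,-t_3)$. Note that $s_i+s_j>0$ for $i\neq j$. Write $\nabla U=U\theta$, where the $1$-form $\theta$ has skew-symmetric values. Let $\tilde f=\langle U,T\rangle=f_{(1,1,-1)}$. Since $\langle\theta,S\rangle=0$, we have $d\tilde f=\langle U,\nabla T\rangle$. Since $\nabla T=U(\theta S+dS)$ and $dS$ is symmetric, at any point $x_0$ we get
\[
\Delta\tilde f=t_1\epsilon_1+t_2\epsilon_2-t_3\epsilon_3+\sum_{i<j}(s_i+s_j)\,|\langle\theta v_i,v_j\rangle|^2 .
\]
Let $l=(\ell_1+\ell_3,\ell_2+\ell_3,0)$, so that $f_\ell=f_l+|\ell_3|\tilde f$. As $f_\ell$ is constant, the smooth function $\varphi_l+|\ell_3|\tilde f$ has a local maximum at $x_0$. By \eqref{eq:barrier},
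\[
0\ \geq\ \sum_i\ell_it_i\epsilon_i+|\ell_3|\sum_{i<j}(s_i+s_j)\,|\langle\theta v_i,v_j\rangle|^2 .
\]
Now \eqref{eq:key} gives $\theta=0$. So $U$ is parallel, and $g$ is again K\"ahler. This proves \eqref{eq:goal}.

Conversely, let $g$ be K\"ahler. In our frame, the components of the K\"ahler form have derivatives which are $O(r^{-\tau-1})$. So this form is admissible, with a limit $v\neq0$. Proposition~\ref{prop:flux} gives $\langle\cE(\cM^+)v,v\rangle=0$. Hence $\cM^+$ is not an interior point of $\{\cE(K)\geq0\}$, nor of $C$.\qed

\medskip

The first inclusion in Theorem~\ref{theo:four} is necessary. The Burns metric has $R^+=0$, so its matrix $\cM^+$ is nonnegative. We saw that $\cM^+\neq0$ and that $\cE(\cM^+)$ is degenerate, so $\cM^+$ has rank one. Any closed invariant convex cone for which the conclusion holds must therefore contain $\{K\geq0\}$.

\section{Some applications}\label{sec:appli}

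\subsection{Positive mass theorems with one solution, or with none}
Let $A$ be a formula which is not chiral, and suppose that $\cR\geq0$. Let $\sigma$ be an admissible section with $\sigma_0\neq0$, such that $P_j\sigma=0$ whenever $a_j>0$. Then \eqref{eq:ibp} and \eqref{eq:main} give
\[
\kappa\,m(g)\,|\sigma_0|^2=\int_M\langle\cR\sigma,\sigma\rangle+\sum_{a_j<0}|a_j|\,|P_j\sigma|^2\ \geq\ 0 .
\]
So one solution is enough, where \cite{herzlich} requires $\dim\mV$ of them.

The next statement assumes no solution at all. Part (ii), and the case $\kappa>0$ in the last sentence of (i), use the classical positive mass theorem: \emph{if $\Scal\geq0$, then $m(g)\geq0$, with equality only for Euclidean space}. This is due to Schoen and Yau \cite{sy} in low dimensions and to Witten \cite{witten,bartnik} for spin manifolds. For arbitrary dimension we rely on the preprints \cite{bw} and \cite[Theorem~1.1]{kww}. It is used nowhere else in this paper, apart from the reference to (i) in \S\ref{sec:which}.

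\begin{theo}\label{theo:pmt}
Let $A$ be a Weitzenb\"ock formula and $(M,g)$ an asymptotically flat manifold with $\cR\geq0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ is not conformal, then $m(g)=0$ and $\cQ=0$. If moreover $\kappa\geq0$, then $(M,g)$ is Euclidean space.
\item If $A$ is conformal and not chiral, and $\kappa>0$, then $\cQ$ is positive definite unless $(M,g)$ is Euclidean space.
\item If $A$ is a chiral formula on a tensor bundle, and $\kappa>0$, then $\cQ\geq0$. It is degenerate if and only if $g$ is K\"ahler.
\end{enumerate}
\end{theo}

\begin{proof}
The curvature term is integrable, so Theorem~\ref{theo:main} applies. If $\kappa>0$, taking the trace of $\cR$ gives $\Scal\geq0$. This proves (i) and (ii), except for the rigidity in (i) when $\kappa=0$. In that case $\cR$ is nonnegative and tracefree, hence zero. Since $\cZ\subset\cU_A$, the metric is Einstein, hence Ricci-flat. It is Euclidean by the Bishop--Gromov theorem.

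For (iii), normalize $A$ as in \eqref{eq:chiral}, and let $C=\{K^+:\cR_A(K)\geq0\}$. This is a closed invariant convex cone. As $p+q$ is even and $q\leq1$, we have $J_a^2\geq\frac q4$, so $C$ contains the nonnegative matrices. Moreover, $J_3$ has a unit eigenvector $v$ with eigenvalue $\frac q2$. Using the rotations generated by $J_3$, we see that $\langle J_1^2v,v\rangle=\langle J_2^2v,v\rangle$. Hence
\[
\langle\cR_A(K)v,v\rangle=\tfrac14\big(p(p+2)-3q\big)(k_1+k_2).
\]
The same holds for the other pairs of eigenvalues, so $C\subset\{\cE(K)\geq0\}$. Since $\cR_A(\Id)>0$, the interior of $C$ is the set where $\cR_A$ is positive definite. Theorems~\ref{theo:main}(iii) and~\ref{theo:four} conclude the proof.
\end{proof}

One case with $\kappa>0$ remains open. For a chiral formula with $p+q$ odd, Theorem~\ref{theo:main} computes $\cQ$, and Witten's theorem shows that $\cR\geq0$ implies $\tr\cQ\geq0$. We do not know whether it implies $\cQ\geq0$.

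\subsection{The formulas which detect the mass}\label{sec:which}
\emph{There is an asymptotically flat manifold with $\cR\geq0$ and $m(g)\neq0$ if and only if the formula is conformal.} One direction is Theorem~\ref{theo:main}(ii). For the other, consider
\[
u(y)=\sum_{k\in\mathbb Z}2^{k(n-2)/2}\,|2^ky-e_1|^{2-n}.
\]
The metric $u^{4/(n-2)}g_0$ is invariant under $y\mapsto2y$. It descends to an asymptotically flat metric on the complement of a point in $S^1\times S^{n-1}$, which is spin. Its mass is positive, because the terms with $k\neq0$ are positive at $e_1$. It is scalar-flat and locally conformally flat, so $\cR=0$ for every conformal formula. In particular, for conformal formulas with $\kappa<0$ there is no negative mass theorem without a further assumption, such as the existence of solutions.

Consider the universal formula $A=-B$ on a nontrivial representation; it has $\kappa>0$. It is conformal if and only if $w_j(w_j+\frac{n-2}2)$ is independent of $j$. The largest conformal weight is positive, and two conformal weights can coincide only at the value $-\frac{n-2}2$ \cite[\S4]{homma}. So conformality forces $N=2$. Conversely, if $N=2$ then $w_1+w_2=-\frac{n-2}2$ \cite[\S5.2]{herzlich}, and the formula is conformal.

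Hence, if $N\geq3$, Theorem~\ref{theo:pmt}(i) shows that the curvature assumption of \cite[Theorem~5.1]{herzlich} already forces $(M,g)$ to be Euclidean. This covers forms of degree $1\leq p<\frac n2$. Likewise, the conclusion $m(g)\leq0$ of \cite[Theorem~5.3]{herzlich} becomes $m(g)=0$, and it does not need conformal flatness.

\subsection{Half conformally flat manifolds}
Let $(X^4,g)$ be closed, with $W^+=0$ and positive Yamabe constant, and let $o\in X$. After a conformal change, we may use conformal normal coordinates $y$ at $o$. Then $\Ric(o)=0$, and the Green function of the conformal Laplacian can be normalized so that
\[
\Gamma=|y|^{-2}+m_o+O(|y|),
\]
with the corresponding bounds on two derivatives \cite[Theorem~5.1 and Lemma~6.4]{lp}. The positive mass theorem says that $m_o\geq0$. Since $W^-$ is tracefree, the following is stronger.

\begin{theo}
Every eigenvalue of $W^-(o)$ on $\Lambda^-_oX$ is at least $-12\,m_o$. The bound is attained if and only if the metric $\Gamma^2g$ on $X\setminus\{o\}$ is K\"ahler.
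\end{theo}

\begin{proof}
Choose $y$ negatively oriented, so that $x=y/|y|^2$ is an oriented chart at infinity. The components of $W^-(o)$ in the coordinates $y$ then define an element $W$ of $\cW^+$. We have $g_{jl}=\delta_{jl}-\frac13\sum W_{ijkl}y_iy_k+O(|y|^3)$. The quadratic term vanishes in the radial direction, so in the chart $x$
\[
\Gamma^2g=g_0+2m_o\,r^{-2}g_0-\tfrac13h_W+O(r^{-3}),
\]
again with two derivatives.

By Schur's lemma and \eqref{eq:fluxS}, $\Phi(r^{-2}g_0)=\pi^2\Id$. The first Bianchi identity gives
\[
\int_{S_1}|h_W|^2=\frac{\pi^2}{12}\sum W_{ijkl}(W_{ijkl}+W_{kjil})=\frac{\pi^2}8\sum W_{ijkl}^2 .
\]
So $\Phi(h_W)=-\frac{\pi^2}2W$, by Schur's lemma and \eqref{eq:fluxW}. Therefore
\[
\cM^+=\frac{\pi^2}6\big(12\,m_o\Id+W\big).
\]
The metric $\Gamma^2g$ has $R^+=0$, and we apply Theorem~\ref{theo:four} with $C=\{K\geq0\}$.
\end{proof}

The bound is attained at every point of the complex projective plane with its Fubini--Study metric and the reversed orientation. There $\Gamma^2g$ is the Burns metric.

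\end{document}
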